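# Infinitely many reentrant phase transitions in the spin-1 Blume-Capel model with a dilute crystal field: A rigorous percolation analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-1 Blume-Capel ferromagnet, with a crystal field $D$ on a random fraction $p$ of the sites, is treated without approximation on the honeycomb ($q=3$) and square ($q=4$) lattices. Effective field theory predicts double reentrance with three successive transitions in this system. We prove that the true number of transitions is unbounded and can be infinite. On an interval of $D/J$ with left endpoint $1-q$, the low-temperature critical concentration $p^*$ jumps at a dense set of rational values. For a dense $G_\delta$ set of $D/J$ in this interval, the system at $p=p^*$ alternates infinitely often between ferromagnetic and paramagnetic phases as it is cooled. Any finite number of these alternations survives small changes of $D$ and $p$. The main tool is a strict inequality between percolation thresholds of ground states whose dependence on the disorder has unbounded range.

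PACS numbers: 75.10.Hk, 75.30.Kz, 64.60.ah

## I. Introduction

The Blume-Capel (BC) model [1] describes a ferromagnet whose sites may become nonmagnetic, and its pure version has a tricritical point [2]. With a random crystal field it serves as a model of helium mixtures in aerogel [3]. The random model has been examined by mean field theory [4], effective field theory (EFT) [5,6], real-space renormalization [7] and Monte Carlo simulation [8]. Much of this work concerns the rounding of first-order transitions by disorder [9]. The closest study to ours is that of Yüksel, Akıncı and Polat [6]. Their EFT with multispin correlations gives critical concentrations for a dilute crystal field on the honeycomb and square lattices. It also predicts reentrance, and double reentrance with three successive transitions.

However, these approximations are uncontrolled, and they disagree. For a related two-valued distribution, Branco and Boechat [7] found no reentrance and argued that this is the correct behavior in two dimensions. We know of no proof either way for the BC model on these lattices. Exact results on repeated transitions concern other systems. Fernández and Slawny [10] constructed special ferromagnetic interactions with many transitions. Zarubin and Kassan-Ogly [11] found five transitions on a decorated lattice with competing couplings. Pei [12] gave a computer-assisted proof of reentrance for random $\pm J$ couplings on a decorated lattice.

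In this paper we prove that the dilute model of Ref. [6], with no decoration or frustration, can have infinitely many reentrant transitions. The argument draws on several known ideas:

- discrete disorder produces degenerate clusters at rational fields [13];
- percolation governs dilute magnets at low temperature [14];
- widely separated energy scales can make Gibbs states oscillate as $T\to0$ [15];
- local enhancements strictly shift percolation thresholds [16].

The enhancement theorems of Ref. [16] do not apply here, because changing one crystal field can rearrange the ground state arbitrarily far away. Overcoming this is the main technical step.

Section II sets up the method, Sec. III proves the results on the phase diagram, and Sec. IV concludes. The percolation estimates are proved in the appendices.

## II. Formulation

The Hamiltonian and the distribution of the independent crystal fields are

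$$H=-J\sum_{\langle i,j\rangle}S_iS_j-\sum_iD_iS_i^2,\qquad P(D_i)=p\,\delta(D_i-D)+(1-p)\,\delta(D_i), \tag{1}$$

with $S_i=0,\pm1$ and $D<0$. We set $J=k_B=1$ and write

$$\lambda=q+D .$$

The magnetization $m=\langle\langle S_0\rangle^+\rangle_r$ is the disorder average of $S_0$ in the infinite-volume plus state. By Griffiths' inequalities [17], this state does not depend on the sequence of volumes, and $m$ is nonincreasing in $p$.

Sites with $D_i=D$ are called *impurities* and the others *pure*. The set of impurities is $\xi$, and its nearest-neighbor components are *clusters*. Two sites are $*$-neighbors if they are corners of a common face. A *domino* is the set of corners of two faces that share a bond. Bonds have unit length, $B(x,r)$ is a Euclidean disc, and $K,c$ are positive constants that may change from line to line.

We use the Harris and van den Berg-Kesten (BK) inequalities, Russo's formula and the following standard facts [18]. Let $p_c$ be the site percolation threshold. Uniformly for $p\le\bar p<p_c$, there is $\kappa>0$ with

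$$\mathbb P(\text{the cluster of }x\text{ has diameter}\ge r)\le Ke^{-\kappa r}. \tag{2}$$

The threshold for $*$-connections is $1-p_c$, and they also decay exponentially below it.

### A. Ground states and resonances

Start from the configuration $S\equiv1$ and set $S=0$ on a finite set $A\subset\xi$. The energy decreases by

$$\Phi_\lambda(A)=b(A)-\lambda|A|, \tag{3}$$

where $b(A)$ counts the bonds inside $A$. The next lemma is a standard consequence of supermodularity [19].

**Lemma 1.** Among the subsets of a finite set $X$, the function $\Phi_\lambda$ has a smallest maximizer $W^{\min}_\lambda(X)$ and a largest maximizer $W^{\max}_\lambda(X)$. Both increase with $X$, and they coincide for irrational $\lambda$. If $\lambda<\lambda'$, then $W^{\max}_{\lambda'}\subset W^{\min}_\lambda$. If $\lambda<11/10$, then $W^{\min}_\lambda(X)$ contains every domino in $X$.

*Proof.* Let $X\subset X'$ and $\lambda\le\lambda'$. Let $A$ maximize $\Phi_{\lambda'}$ in $X$, and let $A'$ maximize $\Phi_\lambda$ in $X'$. Since $b(A)+b(A')\le b(A\cup A')+b(A\cap A')$,

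$$0\le\Phi_{\lambda'}(A)-\Phi_{\lambda'}(A\cap A')\le\Phi_\lambda(A\cup A')-\Phi_\lambda(A')-(\lambda'-\lambda)|A\setminus A'|\le0 .$$

Thus $A\cap A'$ and $A\cup A'$ are maximizers of the respective problems, and $A\subset A'$ if $\lambda<\lambda'$. For irrational $\lambda$ all maximizers have the same size, so there is only one.

A domino has 6 sites and 7 bonds for $q=4$, and 10 sites and 11 bonds for $q=3$. Its proper subsets satisfy $b(A)\le|A|$. It is therefore its own unique maximizer for $1<\lambda<11/10$, and monotonicity gives the last claim. ∎

We call $\mu$ a *resonance* if there is a finite nonempty connected set $G$ with $\Phi_\mu(G)=0$ and $\Phi_\mu(A)<0$ for every nonempty proper subset $A$. Such a $G$ is called *marginal*. At $\lambda=\mu$, a cluster of this shape has the same energy when entirely magnetic as when entirely nonmagnetic. For example, a single site is marginal at $\mu=0$.

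**Lemma 2.** Resonances are dense in $(1,11/10)$.

*Proof.* For any finite nonempty $X$, the maximum of $b(A)/|A|$ over nonempty $A\subset X$ is a resonance, because a minimal set attaining it is marginal.

Number the faces of a straight row and fix $\alpha\ge3$. Let $X_k$ consist of the line of sites along the bottom of the faces $0,\dots,\lfloor k\alpha\rfloor$, together with all corners of the faces $\lfloor i\alpha\rfloor$, $0\le i\le k$. The line has $u$ sites per face and each selected face adds $v$ more. Here $(u,v)=(1,2)$ for $q=4$ and $(2,3)$ for $q=3$.

The selected faces are the only cycles of $X_k$. A connected subset $A$ containing exactly $j$ of them has $b(A)=|A|+j-1$ and $|A|>(j-1)(u\alpha+v)$. All ratios $b(A)/|A|$ are therefore less than $1+1/(u\alpha+v)$, and the ratio of $X_k$ tends to this value as $k\to\infty$. These values cover $(1,11/10)$ as $\alpha$ varies. ∎

### B. Auxiliary percolation models

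For $p<p_c$, define $W^{\min}_\lambda$ and $W^{\max}_\lambda$ on $\xi$ cluster by cluster.

To model the thermal fluctuations at a resonance $\mu$, choose a family of congruent copies of its marginal set at mutual distance at least 10. We call these copies *slots*. We take the family to be invariant under $L$ times the lattice translations, for some large $L$. We also take it invariant under rotation about a face center $o$, by $\pi/2$ for $q=4$ and by $\pi/3$ for $q=3$.

Each slot $G$ carries an independent *switch* $\zeta_G\in\{0,1\}$ with $\mathbb P(\zeta_G=1)=s$. Define

$$\begin{aligned}V_s^{\min}&=W_\mu^{\min}\cup\bigcup\{G:\ G\subset\xi,\ \zeta_G=1\},\\ V_s^{\max}&=W_\mu^{\max}\setminus\bigcup\{G:\ G\text{ is a cluster},\ \zeta_G=0\}.\end{aligned} \tag{4}$$

Both sets lie between $W_\mu^{\min}=V_0^{\min}$ and $W_\mu^{\max}=V_1^{\max}$. In both, a slot that is a cluster is included exactly when its switch is 1.

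From now on $\lambda,\mu<11/10$ in these definitions, and $V$ denotes any of the four random sets. It has the following properties.

- **(P1)** $V\subset\xi$, and $V$ is increasing in $(\xi,\zeta)$.
- **(P2)** For a cluster $C$, the set $V\cap C$ depends only on $C$ and the switches of the slots inside $C$.
- **(P3)** $V$ contains every domino of impurities.
- **(P4)** A nearest-neighbor component $P$ of $V$ remains in $V$ for any other configuration in which $P\subset\xi$ and all slots inside $P$ have switch 1.

For (P1) in the case of $V_s^{\max}$, note that $W_\mu^{\max}$ is empty on proper subsets of a slot. Property (P4) holds because $\Phi$ is additive over components, and an extreme maximizer is unchanged when sites outside it are deleted. The rest follows from Lemma 1.

Let $\pi(V)$ be the supremum of those $p<p_c$ for which $V$ almost surely has no infinite $*$-component. Then $1-p_c\le\pi(V)\le p_c$.

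Let $Y$ stand either for $V$, equipped with $*$-paths, or for its complement $V^c$, equipped with nearest-neighbor paths. We call $Y$ *subcritical* if the probability of a path of $Y$ from a given site to distance $r$ decays exponentially in $r$.

**Proposition 3.** $V$ is subcritical for $p<\pi(V)$, and $V^c$ is subcritical for $\pi(V)<p<p_c$. For $\pi(V)<p\le\bar p<p_c$, the origin lies in an infinite $*$-component of $V$ with probability at least $c\,(p-\pi(V))$.

**Proposition 4.** If $\mu$ is a resonance with $\pi(W^{\min}_\mu)<p_c$, then $\pi(V_s^{\min})$ and $\pi(V_s^{\max})$ are strictly decreasing in $s\in[0,1]$.

**Proposition 5.** There is $\lambda_1\in(1,11/10)$ with $\pi(W_{\lambda_1}^{\min})<p_c$.

Proposition 3 is an adaptation of Ref. [20] and is proved in Appendix A. Propositions 4 and 5 are proved in Appendix B.

We use subcriticality through blocks. Tile the plane with squares of side $n$. A block with center $z$ is *irregular* if $B(z,3n)$ meets a cluster of diameter greater than $n$, or contains a path of $Y$ of diameter at least $n$. This event depends only on the variables in $B(z,5n)$. Hence, if $p<p_c$ and $Y$ is subcritical,

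$$\mathbb P(k\text{ given blocks are all irregular})\le\epsilon_n^{\,k},\qquad\epsilon_n\to0\ \text{ as }n\to\infty. \tag{5}$$

### C. Cluster representation

Let $\Lambda$ consist of the sites of a large disc and of all clusters meeting it, and fix $S=1$ outside $\Lambda$. Put $\eta_i=S_i^2$, and call a site *occupied* if $\eta_i=1$. For two occupied neighbors,

$$e^{S_iS_j/T}=e^{-1/T}+e^{1/T}(1-e^{-2/T})\,\mathbf 1\{S_i=S_j\}.$$

This gives the known random-cluster representation [21]. A bond between occupied sites is either *open* or *broken*, and no other bond is open. Bonds with both ends outside $\Lambda$ count as open and are omitted from the weight, which is

$$2^{\mathcal N}(1-e^{-2/T})^{\#\text{open}}\,e^{-\mathcal E/T},\qquad \mathcal E=-\sum_{i\in\Lambda}D_i\eta_i-\#\text{open}+\#\text{broken}. \tag{6}$$

Here $\mathcal N$ counts the open components of occupied sites that do not reach $\Lambda^c$. The magnetization $\langle S_x\rangle_\Lambda^+$ equals the probability of an open path from $x$ to $\Lambda^c$.

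Let $\mathcal E_\mu$ be the energy evaluated at $\lambda=\mu$, and suppose that $|\lambda-\mu|\le T\le1$. If two configurations differ only on a set $X$ of sites and the bonds meeting it, then (6) gives

$$K^{-|X|}e^{-\Delta\mathcal E_\mu/T}\le\text{ratio of weights}\le K^{|X|}e^{-\Delta\mathcal E_\mu/T}. \tag{7}$$

## III. Results and Discussion

### A. Phase diagram of the system at low temperatures

For $\lambda<\lambda_1$, put $p_-(\lambda)=\pi(W_\lambda^{\max})$ and $p_+(\lambda)=\pi(W_\lambda^{\min})$. Lemma 1 and Proposition 5 give

$$p_-(\lambda)\le p_+(\lambda)\le p_-(\lambda')<p_c\qquad(\lambda<\lambda'<\lambda_1). \tag{8}$$

When $p_-=p_+$ we write $p^*$ for the common value. This is the case for every irrational $\lambda$.

**Theorem 1.** On the honeycomb and square lattices, the following statements hold.

(a) Let $\lambda<\lambda_1$. If $p<p_-(\lambda)$, then $m>0$ for all sufficiently small $T$. If $p>p_+(\lambda)$, then $m=0$ for all sufficiently small $T$.

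(b) For every resonance $\mu<\lambda_1$ there are $\delta_\mu,T_\mu>0$ such that, whenever $0<T\le T_\mu$ and $|\lambda-\mu|\le T$,

$$m>0\ \text{ for }p\le p_-(\mu)+\delta_\mu,\qquad m=0\ \text{ for }p\ge p_+(\mu)-\delta_\mu. \tag{9}$$

In particular, $p_-(\mu)<p_+(\mu)$.

*Proof.* We treat both parts together, taking $\mu=\lambda$ in part (a). By monotonicity in $p$ we may assume $p<p_c$. Fix $\xi$, and let $Z$ be the set of unoccupied impurities in the representation (6).

*Step 1: defects are rare.* Fix a block size $n$. A *defect* is either a non-open bond with neither end in $Z$, or a cluster $C\subset\Lambda$ of diameter at most $n$ for which $Z\cap C$ does not maximize $\Phi_\mu$ in $C$.

To repair a bond defect, occupy its ends and open all their bonds to occupied sites. Any newly occupied end is pure, so $\mathcal E_\mu$ falls by at least 1.

To repair a cluster defect, first occupy all outer neighbors of $C$, which are pure. Open every bond between occupied sites that meets $C$ or these neighbors. This does not raise $\mathcal E_\mu$. Among configurations of this form, the energy is a constant minus $\Phi_\mu(Z\cap C)$. Replacing $Z\cap C$ by a maximizer therefore gains at least some $c_n>0$, since there are finitely many shapes $C$.

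By (7), a given defect has probability at most $K_ne^{-c_n/T}$, conditionally on everything outside the repaired region. Call a block *defective* if $B(z,3n)$ meets a defect. Conditioning successively on well-separated blocks gives, uniformly in $\xi$ and $\Lambda$,

$$\mathbb P(k\text{ given blocks are all defective})\le\epsilon(n,T)^k,\qquad\epsilon(n,T)\to0\ \text{ as }T\to0. \tag{10}$$

On every cluster in $\Lambda$ of diameter at most $n$ that is not a defect,

$$W_\mu^{\min}\subset Z\subset W_\mu^{\max}. \tag{11}$$

*Step 2: marginal sets fluctuate.* Let $\mu$ be a resonance and $G\subset\Lambda$ a slot. If $G$ is a cluster, the repair above can occupy all of $G$ without raising $\mathcal E_\mu$, because the empty set is a maximizer.

If only $G\subset\xi$ is known, we can instead empty $G$ without raising $\mathcal E_\mu$. Indeed, put $A=Z\cap G$. The number of bonds that meet $G$ but not $A$ is $q|G\setminus A|-b(G)+b(A)$. Emptying $G$ thus changes the energy by at most

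$$q|G\setminus A|-b(G)+b(A)+(\mu-q)|G\setminus A|=\Phi_\mu(A)-\Phi_\mu(G)\le0 .$$

By (7), each of these two outcomes has probability at least $s_0>0$, conditionally on the states of all other slots. The constant $s_0$ depends only on $G$.

Revealing the slots one at a time therefore yields two couplings with independent switches. In the first, $s=1-s_0$, and a slot that is a cluster is fully occupied whenever its switch is 0. In the second, $s=s_0$, and a slot contained in $\xi$ is empty whenever its switch is 1. On the clusters where (11) holds, we obtain respectively

$$Z\subset V^{\max}_{1-s_0}\qquad\text{and}\qquad Z\supset V^{\min}_{s_0}. \tag{12}$$

*Step 3: Peierls argument.* Let $V$ be an upper bound for $Z$ from (11) or (12), and let $p<\pi(V)$. Take $Y=V$, which is subcritical by Proposition 3. Call a block *bad* if it is irregular or defective. Choose first $n$ large and then $T$ small. By (5) and (10), any $k$ given blocks are then all bad with probability at most $100^{-k}$.

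Suppose that no site of $B(0,R)$ is joined to $\Lambda^c$. Then a dual circuit crossing only non-open bonds surrounds the sites of this disc. Each of these bonds is a defect or has an end in $Z$, and consecutive bonds border a common face. For large $R$, every block visited by the circuit is therefore bad. Summing over circuits of blocks bounds the probability of this event by $1/2$ for a fixed large $R$, uniformly in $\Lambda$. Hence $\sum_{x\in B(0,R)}\langle\langle S_x\rangle^+\rangle_r\ge1/2$, and $m>0$.

Now let $V$ be a lower bound for $Z$, let $\pi(V)<p<p_c$, and take $Y=V^c$. An open path from the origin avoids $Z$. If it reaches $\Lambda^c$, every block that it visits well inside $\Lambda$ is bad. The probability of this tends to zero as $\Lambda$ grows, so $m=0$.

Applied to (11), these conclusions prove (a). For (b), Proposition 4 allows us to choose $\delta_\mu>0$ with

$$p_-(\mu)+\delta_\mu<\pi(V^{\max}_{1-s_0}),\qquad p_+(\mu)-\delta_\mu>\pi(V^{\min}_{s_0}).$$

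We apply Step 3 to (12) at these two concentrations. All bounds are uniform in $|\lambda-\mu|\le T$, and monotonicity in $p$ gives (9). ∎

For $D<-qJ$ both maximizers equal $\xi$, so $p^*=1-p_c$. This is the value expected from the site-diluted Ising model [7,14]. Table I compares it with the EFT estimates.

**Table I.** Critical concentration for large negative $D/J$. The last column uses the published numerical values of $p_c$ [22].

| Lattice | EFT [6] | $1-p_c$ |
|---|---|---|
| $q=3$ | 0.3795 | 0.3030 |
| $q=4$ | 0.5875 | 0.4073 |

The resonance $\mu=0$ already proves that reentrance occurs. Here $p_-(0)=1-p_c$. Take $-T_0<\lambda<0$ and $1-p_c<p<1-p_c+\delta_0$. By Theorem 1, the system is paramagnetic at the lowest temperatures and ferromagnetic for $|\lambda|\le T\le T_0$. It is paramagnetic at high temperatures by comparison with the pure Ising model. This confirms qualitatively the reentrance that EFT finds on the honeycomb lattice just below $D/J=-3$ [6].

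### B. Infinitely many reentrant transitions

Equation (9) works in two directions. Just below a resonance, marginal clusters are nonmagnetic in the ground state, and heating occupies some of them and favors order. Just above it they are magnetic, and heating empties some of them. A value of $\lambda$ that is approached very closely by resonances from both sides experiences the two effects in turn.

**Theorem 2.** On each of the two lattices there is a dense $G_\delta$ set $\mathcal D$ of irrational numbers in $(1,\lambda_1)$ with the following property. Let $\lambda\in\mathcal D$, $D/J=\lambda-q$ and $p=p^*(\lambda)$. Then there are disjoint closed temperature intervals $I_1>I_2>I_3>\cdots$ of positive length, accumulating at $T=0$, such that

$$m>0\ \text{ on }I_1,I_3,I_5,\dots,\qquad m=0\ \text{ on }I_2,I_4,I_6,\dots \tag{13}$$

For every $j$, the statements about $I_1,\dots,I_j$ remain true throughout an open neighborhood of $(D,p)$.

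*Proof.* For an integer $k\ge2$ and a resonance $\mu\in(1,\lambda_1)$, put $t_{\mu,k}=\min(T_\mu,1/k)$. Define

$$O_k^F=\bigcup_\mu\left(\mu-\frac{t_{\mu,k}}k,\ \mu\right),\qquad O_k^P=\bigcup_\mu\left(\mu,\ \mu+\frac{t_{\mu,k}}k\right).$$

These open sets are dense in $(1,\lambda_1)$ by Lemma 2. Let $\mathcal D$ consist of the irrational points of $(1,\lambda_1)$ that belong to all of them. By Baire's theorem it is a dense $G_\delta$ set.

Fix $\lambda\in\mathcal D$ and $k$. Since $\lambda\in O_k^F$, there is a resonance $\mu$ with $0<\mu-\lambda<t/k$, where $t=t_{\mu,k}$. By (8), $p^*(\lambda)\le p_-(\mu)$. The open set

$$\{(\lambda',p'):\ |\lambda'-\mu|<t/k,\ \ p'<p_-(\mu)+\delta_\mu\}$$

thus contains $(\lambda,p^*(\lambda))$. On this set, (9) gives $m>0$ for all $T\in[t/k,t]$, and this interval lies in $(0,1/k]$.

Similarly, $\lambda\in O_k^P$ provides a resonance $\mu<\lambda$, for which $p^*(\lambda)\ge p_+(\mu)$. Then (9) gives an interval in $(0,1/k]$ on which $m=0$, again throughout an open neighborhood of $(\lambda,p^*(\lambda))$.

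We use the two constructions alternately, each time choosing $1/k$ below the preceding interval. This proves (13). Intersecting finitely many neighborhoods proves the last statement. ∎

The magnetization cannot be analytic in $T$ on any interval containing two consecutive $I_j$. Theorem 2 therefore gives infinitely many phase transitions for one fixed disorder distribution. It also gives, for every $j$, an open region of the $(D,p)$ plane with at least $j$ transitions.

By Theorem 1(b), Lemma 2 and (8), the function $p^*$ is strictly increasing on the irrationals of $(1,\lambda_1)$ and jumps at a dense set of rational values. The marginal sets needed for this have unbounded size, so a calculation based on one fixed small cluster of spins is not expected to detect the effect.

## IV. Conclusions

We have proved that reentrance is a property of the dilute crystal field BC model itself on the honeycomb and square lattices. The three successive transitions predicted by EFT are not an upper limit. Any finite number of alternations occurs on an open set of parameters, and infinitely many occur for uncountably many pairs $(D,p)$. The cause is the thermal fluctuation of nearly degenerate impurity clusters, which shifts the percolation threshold alternately up and down.

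The proof gives no useful numerical values for $\lambda_1$, $\delta_\mu$ or $T_\mu$, and the regions with many transitions may be very narrow. The infinite sequence requires $p=p^*$, and we do not claim that $\mathcal D$ has positive measure. We have not determined the order of the individual transitions.

## Appendix A: Sharpness of the auxiliary percolation transitions

We use three published results.

1. *The OSSS inequality* [23]; see Ref. [20], Sec. 2, for countably many variables. Suppose that a decision tree almost surely determines a monotone event $F$ of independent bits with means $p_u$, and reads bit $u$ with probability $\rho_u$. Then $\operatorname{Var}\mathbf 1_F\le\sum_u\rho_u\,p_u(1-p_u)\,\mathbb P(u\text{ is pivotal})$.
2. *Lemma 3.1 of Ref. [20].* Let uniformly bounded, nonnegative, increasing differentiable functions $f_n$ converge on a compact interval and satisfy $f_n'\ge c\,nf_n/\sum_{k<n}f_k$. Then there is $p_0$ such that $f_n$ decays exponentially for $p<p_0$, and $\lim f_n\ge c(p-p_0)$ for $p>p_0$.
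3. *Non-coexistence* (Ref. [24]; Theorem 1.5 of Ref. [20]). A doubly periodic, positively associated planar bond percolation cannot almost surely have both a unique infinite component and a unique infinite dual component.

*Proof of Proposition 3.* Restrict $p$ to a compact subinterval of $(0,p_c)$. Let $d$ be the graph distance for the adjacency attached to $Y$. Let $\theta_n$ be the probability of a path of $Y$ from the origin to distance $n$, and put $\Sigma_n=\sum_{k<n}\theta_k$.

By (P1) and (P3), any bounded set can be forced into $Y$, or out of it, with probability bounded below. Thus $\theta_0\ge c$ and $1-\theta_n\ge c$. By periodicity and the Harris inequality, a path from any other site to distance $n$ has probability at most $K\theta_{(n-K)_+}$.

For $1\le k\le n$, explore the components of $Y$ in the ball of radius $n$ that meet the sphere of radius $k$. To test whether a site belongs to $Y$, read that site, its cluster, the neighbors of the cluster and the switches inside it.

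Let $C_x$ be the cluster of $x$ in $\xi\cup\{x\}$, and let $r$ be its radius about $x$. If $x$ is read, then either the ball of radius $r+1$ about $x$ meets the sphere, or it is joined to the sphere by a path of $Y$ avoiding $C_x$. For $Y=V$, properties (P1) and (P2) show that this path occurs disjointly from the increasing event that $C_x$ has radius at least $r$. For $Y=V^c$, the existence of a path is a decreasing event. The BK and Harris inequalities, respectively, give

$$\rho_x(k)\le K\sum_{r\ge0}(r+1)^2e^{-cr}\,\theta_{(|d(0,x)-k|-r-K)_+}.$$

Hence $\sum_{k=1}^n\rho_x(k)\le K\Sigma_n$.

A switch is read only if the sites of its slot are read. If a switch is pivotal and equals 1, then every site of its slot is pivotal, because deleting that site makes the switch irrelevant. The switch terms in the OSSS inequality are therefore bounded by a constant times the site terms. Averaging over $k$ and using Russo's formula, we get

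$$|\theta_n'(p)|\ge c\,\frac{n}{\Sigma_n}\,\theta_n .$$

Russo's formula applies by truncating $\xi$ to large discs, since (2) gives a summable bound on the pivotal probabilities of distant sites.

The second cited result now proves the assertions about $V$. Applied with the direction of $p$ reversed, it reduces the assertion about $V^c$ to showing that $V^c$ does not percolate for $\pi(V)<p<p_c$.

Making a large patch of faces entirely impure (for $Y=V$) or entirely pure (for $Y=V^c$) puts the patch in $Y$. This operation only enlarges $Y$, changes it at finitely many sites, and preserves positive probability. Since $Y$ is also ergodic, the Burton-Keane argument [25] shows that it has at most one infinite component.

Declare a bond open when both ends lie in $V^c$. This process is periodic and positively associated, and its infinite dual components correspond to the infinite $*$-components of $V$. The third cited result therefore excludes simultaneous percolation of $V$ and $V^c$. ∎

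## Appendix B: Strict inequalities between the percolation thresholds

We follow the strategy of Aizenman and Grimmett [16] and compare pivotal sites with pivotal switches. Reducing large pivotal regions to small ones at a cost outweighed by their rarity is also a theme of Ref. [26].

### 1. A geometric lemma

We work on the torus with $N$ periods in each direction, where the definitions of $V$ and properties (P1)-(P4) remain valid. A closed path is *odd* if it winds an odd number of times in the first direction. In the corresponding double cover, each set $X$ has a twin $\bar X$. A set contains no odd closed path exactly when its lift connects no site to its twin.

We use the following *excursion argument* several times. Suppose that an odd closed path meets a set $X$ of diameter much smaller than $N$. Close each of its excursions outside $X$ by the short segment between its ends. Parities add, so one of these closed excursions is odd.

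Two sets *touch* if they intersect or contain neighboring sites. In the proof of Proposition 4 this refers to $*$-neighbors. In the proof of Proposition 5 it refers to nearest neighbors, and paths may in addition use certain chords of faces, at most one per face.

Fix $\ell\ge100$, put $M=1000\ell$, and let $N$ be large. In polar coordinates about a site $x$ of the cover, consider three families of eight curves,

$$\vartheta=\frac{\pi\nu}{4}+\frac{30\pi kr}{M},\qquad \frac M5\le r\le\frac{3M}5,\qquad\nu=1,\dots,8,\quad k=0,1,2. \tag{B1}$$

Curves with the same $k$ are more than $3\ell$ apart.

Given a set $\Gamma$, a *probe* is grown outward along one curve by adding the corners of the closed faces that the curve meets. It stops as soon as it touches $\Gamma\cup\bar\Gamma$. In the $*$-case we add one face at a time, each sharing a bond with an earlier face. In the nearest-neighbor case we add one site at a time, each adjacent to an earlier site. Every new site touches an old one, so a probe that starts away from $\Gamma\cup\bar\Gamma$ never intersects it.

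**Lemma 6.** Let $\gamma_1,\dots,\gamma_h$ be a path in the cover from $B(x,2M/5)$ to $B(\bar x,2M/5)$, with no intermediate site in these discs. Let each $\gamma_i$ lie in a connected set $P_i$, called a piece. Suppose that the union of the pieces does not touch its twin, and that pieces meeting $B(x,M)\cup B(\bar x,M)$ have diameter at most $\ell$. Then there is a set $\Gamma=P_i\cup\dots\cup P_j$ with two probes from the same family, one touching only $\Gamma$ and the other touching only $\bar\Gamma$.

*Proof.* No piece, and no twin of a piece, meets $B(x,M/4)$.

Let $\Gamma_0$ be the union of the pieces before the first one that meets $B(\bar x,4M/5)$. Let $\Gamma_1$ be the union of the pieces after the last one that meets $B(x,4M/5)$. Both $\Gamma_0$ and $\bar\Gamma_1$ contain a crossing of the annulus $2M/5\le r\le3M/5$.

If a crossing with total angle $\Theta$ avoids a curve of family $k$, then $|\Theta-6\pi k|<2\pi$. This holds for at most one $k$. We can therefore fix a family in which all eight curves meet both crossings.

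Deform $\Gamma_0$ into $\Gamma_1$ by first adding the later pieces one at a time, and then removing the earlier pieces one at a time. Every intermediate $\Gamma$ contains $\Gamma_0$ or $\Gamma_1$, so all eight probes stop. Initially they all touch only $\Gamma$, and finally they all touch only $\bar\Gamma$. Each step affects at most one probe, because the pieces near $x$ have diameter at most $\ell$.

At no stage can seven probes touch both $\Gamma$ and $\bar\Gamma$. To see this, join the probes to a hub of sites near $x$. In the $*$-case, also attach to each of $\Gamma$ and $\bar\Gamma$ the centers of its incident faces; the two sets have no face in common. Contracting the hub, $\Gamma$, $\bar\Gamma$ and the seven probes would draw the complete bipartite graph $K_{3,7}$ on a torus without crossings. Euler's formula allows at most 20 edges for a simple bipartite graph with 10 vertices on a torus, whereas $K_{3,7}$ has 21.

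Consider the first stage at which some probe touches only $\bar\Gamma$. At the preceding stage at least two probes touched only $\Gamma$, and one of them is unaffected. ∎

### 2. Proof of Proposition 4

Let $V_s$ be either family in (4). Its threshold is nonincreasing in $s$. Suppose that it has a constant value $p_0$ on an interval $[s_1,s_2]\subset(0,1)$. By hypothesis $p_0<p_c$, and we fix $\kappa$ so that (2) holds near $p_0$.

Let $E$ be the event that $V_s$ contains an odd closed $*$-path on the torus. Put

$$\mathcal I=\partial_p\mathbb P(E)=\sum_x\mathbb P(x\text{ pivotal}),\qquad \mathcal I'=\partial_s\mathbb P(E)=\sum_G\mathbb P(\zeta_G\text{ pivotal}).$$

We will show that, uniformly for $p$ near $p_0$ and $s\in[s_1,s_2]$,

$$\mathcal I\le K\mathcal I'+o(1)\qquad(N\to\infty). \tag{B2}$$

*Step 1: connections in $V_s$ are much cheaper than large clusters.* Take $s=s_1$. By Proposition 3, at $p=p_0+n^{-2}$ the origin is joined in $V_s$ to distance $n$ with probability at least $cn^{-2}$. By (2), this remains true for large $n$ if all impurities outside $B(o,3n)$ are deleted. The event then depends on $O(n^2)$ sites, so lowering $p$ to $p_0$ costs only a constant factor.

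Choose the most likely endpoint of the connection, and add bounded patches of dominoes at both ends using the Harris inequality. We obtain a period vector $w$, with $|w|\ge n/2$, and an increasing event in $B(o,3n)$ of probability at least $cn^{-4}$. On this event, all corners of the faces at $o$ and $o+w$ are joined in $V_s$ within that disc.

Fix $n$ so large that this probability exceeds $e^{-\kappa|w|/8}$. By continuity and monotonicity, the bound persists for $p$ near $p_0$ and $s\ge s_1$.

The rotations of $w$ generate a square or triangular lattice of periods. Any sites $y,y'$ can therefore be linked by at most $2|y-y'|/|w|+K$ copies of the event and two bounded patches. The Harris inequality gives an increasing event $F_{yy'}$ with

$$\mathbb P(F_{yy'})\ge c\,e^{-\kappa|y-y'|/4}. \tag{B3}$$

This event depends only on variables within a bounded distance of the segment $[y,y']$, and it forces a connection from $y$ to $y'$ in $V_s$ within that region.

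*Step 2: large clusters contribute little to $\mathcal I$.* Let $\ell$ be a large integer, and let $r$ be an integer with $\ell\le r\le N/10^4$. Let $A_{x,r}$ be the event that $x$ is a pivotal impurity and some cluster $C$ meeting $B(x,M)$ has diameter in $[r,r+1)$.

Put $U=B(x,2000r)$. Let $\mathbb Q$ be the product measure obtained by conditioning on all variables except the sites and slots inside $U$, and put $g=\mathbb Q(E)$. Let $H_r$ be the event that $U$ contains a nearest-neighbor path of impurities of diameter at least $r$. By (2), $\mathbb Q(H_r)\le Kr^2e^{-\kappa r}$.

We bound $\mathbb Q(A_{x,r})$ in two ways. First, making $x$ pure turns a configuration in $A_{x,r}$ into one in $E^c\cap H_{r/2-1}$. The Harris inequality gives

$$\mathbb Q(A_{x,r})\le Kr^2e^{-\kappa r/2}(1-g). \tag{B4}$$

Second, let $E_{yy'}$ be the increasing event that $V_s$ contains a $*$-path from $y$ to $y'$ which becomes odd when closed by the segment $[y',y]$. On $A_{x,r}$, either an odd closed path avoids $C$, or the excursion argument produces a path realizing $E_{yy'}$ that avoids $C$. In the latter case $y$ and $y'$ are $*$-neighbors of $C$, so $|y-y'|\le r+5$. By (P1) and (P2), the event $E$ or $E_{yy'}$ then occurs disjointly from $H_r$.

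Since $E_{yy'}\cap F_{yy'}\subset E$, the Harris inequality and (B3) give $\mathbb Q(E_{yy'})\le Ke^{\kappa r/4}g$. There are at most $Kr^4$ pairs $y,y'$, so the BK inequality yields

$$\mathbb Q(A_{x,r})\le Kr^6e^{-3\kappa r/4}g. \tag{B5}$$

The Efron-Stein variance inequality gives

$$\min(g,1-g)\le2g(1-g)\le\sum_{u\text{ in }U}\mathbb Q(u\text{ pivotal}),$$

where $u$ runs over sites and switches. We combine this with (B4) and (B5), average over the conditioning, and sum over $x$ and $r$:

$$\sum_x\sum_{r}\mathbb P(A_{x,r})\le K\sum_{r\ge\ell}r^8e^{-\kappa r/2}\,(\mathcal I+\mathcal I').$$

Here $K$ does not depend on $\ell$. By (2), clusters of diameter exceeding $N/10^4$ contribute $o(1)$ in total.

Let $A_x$ be the event that $x$ is a pivotal impurity and every cluster meeting $B(x,M)$ has diameter less than $\ell$. The expected number of pivotal impurities is $p\,\mathcal I$. We can therefore fix $\ell$ so large that

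$$p\,\mathcal I\le\sum_x\mathbb P(A_x)+\frac p2(\mathcal I+\mathcal I')+o(1). \tag{B6}$$

We also take $\ell$ large enough that every disc of radius $\ell/10$ contains a slot.

*Step 3: making a switch pivotal.* Consider a configuration in $A_x$, and let $V'$ be $V_s$ with the cluster of $x$ removed. Since $x$ is pivotal, $V'$ contains no odd closed path. The excursion argument gives a path in the lift of $V'$ from near $x$ to near $\bar x$. A subpath satisfies the hypotheses of Lemma 6, with the nearest-neighbor components of the lift as pieces. We obtain a set $\Gamma$ and two probes.

Modify the configuration on the torus as follows.

1. Delete all clusters meeting $B(x,M)$.
2. Restore the deleted pieces that belong to $\Gamma$, and set the switches inside them to 1.
3. Make the two probes and one slot $G\subset B(x,\ell/10)$ impure.
4. Join the inner ends of the probes to $G$ by two strips of impure faces in $B(x,M/5+10)$. Each strip must touch $G$ without sharing a site or a bond with it. The two resulting arms, each a probe with its strip, must not touch each other.

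To construct the strips, draw the lattice with one family of bonds vertical. Let $a$ be the rightmost of the highest sites of $G$. On the square lattice, start with the face whose lower left corner is $a+(1,1)$. On the honeycomb lattice, start with the face whose lowest corner is $a+(\sqrt3,1)$ if the vertical bond of $a$ points up, and $a+(\sqrt3/2,3/2)$ if it points down. This face touches $a$ and has no corner adjacent to $G$. Continue the strip upward.

The second strip starts below $G$, by the same rule rotated through $\pi$. The two initial portions are too far apart vertically to touch. The surrounding disc is empty and much larger than $G$, so the strips can be continued to the probes without approaching each other or $G$.

In the new configuration, the restored pieces lie in $V_s$ by (P4), and the arms lie in $V_s$ by (P3). The clusters that were not deleted are unchanged. The slot $G$ is a cluster, so it lies in $V_s$ exactly when $\zeta_G=1$.

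If $\zeta_G=0$, the new $V_s$ consists of a subset of $V'$ and the two arms. In the cover, each arm touches only one of the connected sets $\Gamma$ and $\bar\Gamma$, and nothing else. No components merge, so $E$ fails. If $\zeta_G=1$, the arms and $G$ join $\Gamma$ to $\bar\Gamma$, so $E$ holds. Thus $\zeta_G$ is pivotal.

Only variables in $B(x,2M)$ were changed, and $p$ and $s$ are bounded away from 0 and 1. Therefore

$$\mathbb P(A_x)\le K_\ell\sum_{G\subset B(x,\ell)}\mathbb P(\zeta_G\text{ pivotal}).$$

Summing over $x$ and using (B6) proves (B2).

*Step 4: integration.* For a sufficiently small $\delta>0$, independent of $N$, integrating (B2) along a straight line gives

$$\mathbb P_{p_0-\delta,\,s_2}(E)\ge\mathbb P_{p_0+\delta,\,s_1}(E)-o(1).$$

By (2), the law of $V_s$ in a disc of radius $N/10$ agrees with its planar law up to an exponentially small error. The left side tends to 0, because $V_{s_2}$ is subcritical at $p_0-\delta$. If $E$ fails, planar duality gives a path of $V_s^c$ across a band of width $cN$ that encircles the torus. The right side therefore tends to 1, because $V_{s_1}^c$ is subcritical at $p_0+\delta$. This contradiction proves the proposition. ∎

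### 3. Proof of Proposition 5

A *junction* is a pair of disjoint dominoes that contain opposite corners of a face but are not joined by any bond. On the square lattice, take dominoes in the quadrants $x,y\ge1$ and $x,y\le0$ that contain $(1,1)$ and $(0,0)$. On the honeycomb lattice, take the first two and the last two of five consecutive faces in a row.

Choose a well-separated periodic family of junctions, with independent switches of density $s$. A junction is *active* if all its sites are impurities and its switch is 1. In that case we add a chord between the two opposite corners. Let $E$ now be the event that there is an odd closed path of impurities using bonds and chords.

We claim that $\partial_p\mathbb P(E)\le K\,\partial_s\mathbb P(E)$ for $p$ near $p_c$ and $1/3\le s\le2/3$. Let $x$ be pivotal. The excursion argument applies to $x$ together with any junction containing it. It shows that, after $x$ is made pure, there is a path in the cover from near $x$ to near $\bar x$. Apply the nearest-neighbor version of Lemma 6 with a fixed large $\ell$. The pieces are the active junctions and the remaining single impurities.

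Delete the pieces meeting $B(x,M)$ that are not in $\Gamma$. Switch off every junction meeting this disc that is not a piece of $\Gamma$. Then add as impurities the two probes, a junction near $x$, and two separated lattice paths that join the probes to the far ends of its two dominoes. As in Step 3 above, the switch of this junction is now pivotal. The modification is bounded, which proves the claim.

Integration gives, for some $\delta>0$ independent of $N$,

$$\mathbb P_{p_c-\delta,\,2/3}(E)\ge\mathbb P_{p_c+\delta,\,1/3}(E)\longrightarrow1 .$$

The limit holds because $*$-connections of pure sites decay exponentially at $p_c+\delta$.

At $p_c-\delta$, with probability tending to 1, no cluster winds around the torus. An odd self-avoiding cycle must then use a chord. Between successive chords, it follows nearest-neighbor paths of impurities whose ends lie in dominoes, and hence in $W_1^{\min}$.

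Such a path lies entirely in $W_1^{\min}$. Otherwise, adding a maximal run of $j$ missing sites would add at least $j+1$ bonds and increase $\Phi_1$. Thus $W_1^{\min}$ contains an odd closed $*$-path with probability tending to 1. By Proposition 3,

$$\pi(W_1^{\min})\le p_c-\delta .$$

Finally, take $p=p_c-\delta/2$. The complement of $W_1^{\min}$ is subcritical there, so we can fix $n$ with $\epsilon_n<1/100$ in (5). For $\lambda_1>1$ sufficiently close to 1, the sets $W_{\lambda_1}^{\min}$ and $W_1^{\min}$ agree on the finitely many cluster shapes of diameter at most $n$. They therefore have the same irregular blocks.

Summing (5) over paths of blocks shows that the complement of $W_{\lambda_1}^{\min}$ is subcritical. By planar duality, $W_{\lambda_1}^{\min}$ cannot be subcritical as well. Proposition 3 then gives $\pi(W_{\lambda_1}^{\min})\le p<p_c$. ∎
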